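\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Cok}{\mathrm{Cok}\,J}
\newcommand{\eps}{\varepsilon}

\title{Ricci curvature bounds that characterize\\ the kernel of the $\alpha$-invariant in framed bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index of the Dirac operator, the $\alpha$-invariant, obstructs positive scalar curvature. The hypothetical Dirac operator on the loop space suggests that positive Ricci curvature should meet further obstructions, coming from deeper layers of stable homotopy theory. We examine this expectation for the Bakry--\'Emery Ricci tensor with an effective dimension arbitrarily close to the true one. We prove that, in every dimension $n\geq 2$, a framed bordism class contains a manifold on which this tensor can be made positive for every effective dimension $N>n$ if and only if its $\alpha$-invariant vanishes. The proof combines a fibrewise connected sum theorem along arbitrary submanifolds, invariant Ricci-positive metrics on punctured special unitary groups and products of spheres, the Segal conjecture, and the Tornehave--Bouc classification of Brauer relations.
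\end{abstract}

\tableofcontents

\section{Introduction}

One of the main reasons for studying spin structures on a loop space $LM$, such as Waldorf's fusion spin structures \cite{Wa}, is the hope for a Dirac operator on $LM$ whose index is the Witten genus of the string manifold $M$. The best-known geometric prediction drawn from this picture is due to H\"ohn and Stolz \cite{St2}. Formally, the scalar curvature of $LM$ is the integral of the Ricci curvature of $M$ along the loop. A Lichnerowicz formula on $LM$ would thus make the Witten genus an obstruction to positive Ricci curvature.

The underlying question is whether a positive lower bound on Ricci curvature constrains the bordism class of a manifold more strongly than positive scalar curvature does. For the torsion invariants of stable homotopy theory, the basic test case is framed bordism, $\Omega^{\mathrm{fr}}_n=\pi_n^s$. A framing induces a string structure, and the Witten genus, refined to topological modular forms, detects many framed classes that the classical index
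\[
\alpha\colon \pi_n^s\to KO_n
\]
does not see. Other classes are detected by the Kervaire invariant, or by invariants of arbitrarily large chromatic height.

We measure lower Ricci bounds with the Bakry--\'Emery tensor. For a metric $g$ and a smooth function $f$ on an $n$-manifold, and a real number $q>0$, it is
\[
\Ric_q(g,f):=\Ric(g)+\Hess f-\tfrac1q\,df\otimes df .
\]
The inequality $\Ric_q\geq Kg$ is the curvature-dimension condition $\mathrm{CD}(K,n+q)$ for the measure $e^{-f}\mathrm{vol}_g$. It becomes stronger as $q$ decreases, and the limiting condition $\mathrm{CD}(K,n)$ is $\Ric\geq Kg$ with constant $f$. Three earlier results frame our problem. The first comes from Ricci-positive surgery.

\begin{theorem}[\cite{Wr}]
A homotopy sphere of dimension at least five that bounds a parallelizable manifold admits a metric of positive Ricci curvature.
\end{theorem}

In framed bordism these spheres only represent the image of the $J$-homomorphism. Ricci-positive representatives of certain other classes are known, for instance from plumbings, but there is no construction that covers all of $\pi_n^s$. The situation is different in rational spin bordism, where explicit generators are available; see \cite{HH}. Recently, Li showed that the difficulty disappears for large $q$.

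\begin{theorem}[\cite{Li}]\label{th:li}
Every homotopy sphere $\Sigma$ of dimension at least seven admits a pair $(g,f)$ with $\Ric_q>0$ for some $q$ depending on $\Sigma$.
\end{theorem}

This includes spheres without positive scalar curvature, so that the condition for large $q$ is far from positive Ricci curvature. For small $q$, on the other hand, Reiser and Tripaldi observed that the index obstruction persists.

\begin{theorem}[{\cite[Proposition A.2]{RT}}]\label{th:rt}
If a closed spin manifold $M$ admits a pair $(g,f)$ with $\Ric_q>0$ for some $q\leq4$, then $\alpha(M)=0$.
\end{theorem}

In this article we work at the opposite extreme from Theorem \ref{th:li}. Let us call a closed, simply-connected manifold \emph{admissible} if for \emph{every} $q>0$ it carries a pair $(g,f)$ with $\Ric_q(g,f)>0$.

Since the groups $\pi_n^s$ are not known, admissible representatives cannot be produced from a list of generators. We rely on two observations instead. The first is that an arbitrarily small $q$ suffices to form a fibrewise connected sum along an \emph{arbitrary} submanifold, provided that the inserted fibre carries a suitable invariant metric. No assumption is needed on the curvature of the submanifold, on its second fundamental form, or on the connection of its normal bundle. The second is that, up to the image of $J$, the kernel of $\alpha$ can be reached from the sphere by such sums with only two kinds of fibres: the groups $\SU(p)$ with the conjugation action, and products of spheres with the action that permutes the factors. This leads to our main theorem.

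\begin{theorem}\label{th:main}
Let $n\geq2$. A class $z\in\pi_n^s$ is represented by an admissible framed manifold if and only if $\alpha(z)=0$.
\end{theorem}

Thus, if a homomorphism on $\pi_n^s$ obstructs $\Ric_q>0$ for even one value $q>0$, then it vanishes on the kernel of $\alpha$. In particular, every element in the image of $\pi_n^s\to\pi_n\mathit{tmf}$ that maps to zero in $KO_n$ is the refined Witten genus of an admissible manifold. The construction also yields unweighted metrics. For the following statement, recall that the quaternionic transfer sends a framed manifold with a principal $S^3$-bundle to the total space of that bundle.

\begin{corollary}\label{co:transfer}
Every class in the image of the reduced quaternionic transfer $\tilde\pi^s_n(\mathbb HP^\infty)\to\pi^s_{n+3}$, $n\geq4$, is represented by a closed connected framed manifold of positive Ricci curvature.
\end{corollary}

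Section \ref{sec:scal} recalls the corresponding picture for scalar curvature, together with the short proof of Theorem \ref{th:rt}. In Section \ref{sec:sums} we define invariant cores and prove the theorem on fibrewise connected sums. The following two sections are independent of each other. Section \ref{sec:cores} is geometric and constructs the cores that we need. Section \ref{sec:framed} is topological and shows that these fibres suffice. Section \ref{sec:proof} puts the two together.

Two limitations should be stated. First, we do \emph{not} reach $q=0$ in Theorem \ref{th:main}: the pair $(g,f)$ depends on $q$, and we do not decide whether every class in the kernel of $\alpha$ has a Ricci-positive representative. Second, the theorem concerns bordism classes, and our representatives are in general not homotopy spheres. Note also that the classical Witten genus of a framed manifold of positive dimension is zero, so that the theorem bears on the torsion refinement of the H\"ohn--Stolz prediction and not on its original form.

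\section{Scalar Curvature and the $\alpha$-Invariant}\label{sec:scal}

For scalar curvature, the analogue of our question has a complete answer. Hitchin showed that $\alpha(M)=0$ if the Dirac operator of $M$ has trivial kernel \cite{Hi}. Conversely, a closed simply-connected spin manifold of dimension at least five with $\alpha(M)=0$ admits positive scalar curvature, by work of Gromov--Lawson and Stolz \cite{GL,St1}. The central step in \cite{St1} is to represent bordism classes by bundles with a positively curved fibre. The base is irrelevant there, because shrinking the fibre makes the scalar curvature positive. For Ricci curvature this last step fails, and Sections \ref{sec:sums}, \ref{sec:cores} and \ref{sec:norman} provide a substitute for it.

The obstruction, however, carries over. With $\psi:=e^{-f/q}$ we have $\Ric_q=\Ric-q\,\Hess\psi/\psi$. If this is positive, its trace gives $(-q\Delta+\mathrm{scal})\psi>0$. Hence the operator $-q\Delta+\mathrm{scal}$ is positive, and so is $-4\Delta+\mathrm{scal}$ if $q\leq4$. By the Lichnerowicz formula and Kato's inequality there are no harmonic spinors. This proves Theorem \ref{th:rt}.

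\section{Fibre Sums}\label{sec:sums}

Let $\Gamma$ be a compact Lie group. Let $C$ be a closed simply-connected $\Gamma$-manifold of dimension $d\geq3$ with a fixed point $o$, and let $V:=T_oC$, with an invariant inner product. We write $C^\circ:=C\setminus\{o\}$. Using invariant normal coordinates, we identify the end of $C^\circ$ with $[0,\infty)\times S(V)$. The first coordinate $r$ tends to infinity at $o$, and may be reparameterized when convenient. The unit round metric is denoted by $g_S$.

\begin{definition}\label{def:core}
An \emph{invariant core} on $C$ is a $\Gamma$-invariant metric on $C^\circ$ such that:
\begin{enumerate}[(i)]
\item on the end it has the form $dr^2+k_r$, with $k_r=k_1$ for $r\geq1$;
\item its Ricci curvature is positive outside $[1,\infty)\times S(V)$;
\item $k_1$ is connected to $g_S$ by a path of $\Gamma$-invariant Ricci-positive metrics.
\end{enumerate}
\end{definition}

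This is an equivariant variant of the core metrics that Burdick \cite{Bu} extracted from a construction of Perelman.

Let $Y\subset M$ be a closed submanifold whose normal bundle is identified with $P\times_\Gamma V$, for a principal $\Gamma$-bundle $P$ over $Y$. The fixed point $o$ embeds $Y$ into $E:=P\times_\Gamma C$ with the same normal bundle. Removing tubular neighbourhoods of $Y$ from $M$ and $E$, and identifying the two sphere bundles, we obtain the \emph{fibre sum} $M\#_YE$. If $M$ is simply-connected, so is $M\#_YE$, by van Kampen's theorem.

\begin{proposition}\label{prop:sum}
If $M$ is admissible and $C$ has an invariant core, then $M\#_YE$ is admissible.
\end{proposition}

If $Y$ is a point, this is essentially \cite[Theorem B]{RT}. The use of a weight, or of a collapsed factor, to open up a cone angle appears there and in \cite{HNW}, and goes back to \cite{SY}. Slowly varying cross-sections are familiar from \cite{CN}. To handle an arbitrary $Y$, we turn the core into an asymptotically flat model whose curvature is, in all directions, as large as its deviation from the flat metric.

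Throughout the article, $c$ and $\Lambda$ denote small and large positive constants that may change from line to line. The symbol $g_e$ denotes a Euclidean metric.

\begin{lemma}\label{lem:model}
Suppose $C$ has an invariant core, and let $q>0$ and $k\geq0$. Then there are a number $\gamma\in(0,1)$, an invariant metric $g_C$ on $C^\circ$, and invariant functions $f_C$ and $b,\rho>0$ with the following properties. The end of $C^\circ$ is identified with the complement of a ball in $V$, on which $\rho$ is the norm, and
\begin{equation}\label{eq:decay}
|\partial^j(g_C-g_e)|+|\partial^jf_C|+|\partial^j(b-1)|\leq\Lambda_j\,\rho^{-\gamma-j}\qquad(j\geq0).
\end{equation}
Moreover, on $C^\circ\times\R^k$,
\begin{equation}\label{eq:margin}
\Ric_q(g_C+b^2g_e,f_C)\geq c\,\rho^{-2-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u_0$ be a function of $r$ that vanishes near $r=0$ and equals $\log r$ for $r\geq\frac12$, extended by zero. Put $f:=-qs\,u_0$. For the core metric,
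\[
\Ric_q=\Ric-qs\,\Hess u_0-qs^2\,du_0^2 .
\]
The kernel of $\Ric\geq0$ is spanned by $\partial_r$ over $\{r\geq1\}$, and there $\Ric_q(\partial_r,\partial_r)=qs(1-s)r^{-2}$. Since $\{r\leq1\}$ is compact, $\Ric_q>0$ everywhere if $s>0$ is small. We fix such an $s<\frac12$ with $qs<1$.

\emph{Step 2.} Further out, let the cross-section run through the path of Definition \ref{def:core} (iii), as a function of $\eta\log r$. The radial and cross-sectional components of $\Ric_q$ change by $O(\eta r^{-2})$, and the mixed components are $O(\eta r^{-1})$. Before the change, the radial component was $qs(1-s)r^{-2}$, and the Ricci curvatures of the cross-sections have a positive lower bound. So $\Ric_q$ stays positive for small $\eta$, and we arrive at $dr^2+g_S$.

\emph{Step 3.} Put $t=\log r$, and consider $g=dr^2+r^2e^{2\mu(t)}g_S$ and $\dot f=-\nu(t)$. The radial and spherical eigenvalues of $r^2\Ric_q$ are
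\begin{align*}
&\nu-\dot\nu-\nu^2/q-(d-1)(\dot\mu+\dot\mu^2+\ddot\mu),\\
&(d-2)\big(e^{-2\mu}-(1+\dot\mu)^2\big)-(\dot\mu+\dot\mu^2+\ddot\mu)-\nu(1+\dot\mu).
\end{align*}
After Step 2 we have $\mu=-t$ and $\nu=qs$. Keep $\nu$ fixed, and continue $\mu$ until it becomes the constant $-\nu$, subject to $\mu\leq-\nu$, $-1\leq\dot\mu\leq\eta$ and $\ddot\mu\leq\eta$. The two expressions are then at least $\nu(1-s)-O(\eta)$ and $(2d-5)\nu-O(\eta)$, and so they are positive for small $\eta$.

From there on set $\mu=-\nu$. Let $\nu>0$ decrease with $|\dot\nu|,|\ddot\nu|\leq2\gamma\nu$, so that it is eventually a multiple of $e^{-\gamma t}$. The two expressions are at least $\nu(1-s-O(\gamma))$ and $\nu(2d-5-O(\gamma))$. We take $\gamma$ small, normalize $f$ to vanish at infinity, and extend $r$ from a neighbourhood of infinity to a positive invariant function $\rho$. The resulting pair $(g_C,f_C)$ has the decay \eqref{eq:decay} and satisfies $\Ric_q\geq c\rho^{-2-\gamma}$ on $C^\circ$.

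\emph{Step 4.} Write $\Delta_f=\Delta-\langle df_C,d\,\cdot\,\rangle$. Since $\gamma<d-2$, we have $\Delta_f\rho^{-\gamma}\leq-c\rho^{-2-\gamma}$ for $\rho\geq R$, if $R$ is large. Let $u_1$ solve $\Delta_fu_1=-1$ on $\{\rho\leq3R\}$ with zero boundary values. For small $\eta>0$, the regularized minimum of $\rho^{-\gamma}$ on $\{\rho\geq R\}$ and of $(2R)^{-\gamma}+\eta u_1$ on $\{\rho\leq3R\}$ is a smooth invariant function $u$ with $\Delta_fu\leq-c\rho^{-2-\gamma}$ everywhere. For $b=e^{\beta u}$, the tensor in \eqref{eq:margin} is
\[
\Ric_q(g_C,f_C)-k\beta(\Hess u+\beta\,du^2)\ \text{ on }TC^\circ,\qquad -\beta\Delta_fu-k\beta^2|du|^2\ \text{ on }\R^k,
\]
and it has no mixed terms. Hence \eqref{eq:margin} holds for small $\beta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $q>0$, and choose $(g_0,f_0)$ on $M$ with $\Ric_q>0$. We construct a pair on $M\#_YE$ with $\Ric_{2q}>0$. We have
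\[
\Ric_{2q}(g,f_0+f_1)\geq\mathcal R(g,f_0,f_1):=\Ric(g)+\Hess(f_0+f_1)-\tfrac1q\,df_0^2-\tfrac1q\,df_1^2,
\]
so it suffices to make $\mathcal R$ positive.

After a homotopy, the identification of the normal bundle with $P\times_\Gamma V$ is isometric. We use the normal exponential map on a tube of radius $r_0$, and now write $r$ for the distance from $Y$. Choose a connection on $P$, and let $g_Y:=g_0|_Y$. Let $g_{\rm lin}$ be the connection metric on $P\times_\Gamma V$ with horizontal part $g_Y$ and Euclidean fibres. Then $g_0-g_{\rm lin}$ vanishes along $Y$.

Take the model of Lemma \ref{lem:model} with $k=\dim Y$. Let $g_\eps$ be the connection metric on $P\times_\Gamma C^\circ$ with horizontal part $b^2g_Y$ and fibre metric $\eps^2g_C$. We identify the end of this bundle with the tube by setting $r=\eps\rho$. Fix $R$ so large that the differences in \eqref{eq:decay} are small for $\rho\geq R$. Let $\chi_1(\rho)$ be a cut-off function that is $0$ for $\rho\leq R$ and $1$ near $\rho=2R$. Let $\chi_0(r)$ be $1$ for $r\leq r_0/2$ and $0$ near $r=r_0$. On $M\#_YE$ we use the triple
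\begin{align*}
&\big(g_\eps+\chi_1(g_0-g_{\rm lin}),\ \ f_0|_Y+\chi_1(f_0-f_0|_Y),\ \ f_C\big)&&\text{for }\rho\leq2R,\\
&\big(g_0+\chi_0(g_\eps-g_{\rm lin}),\ \ f_0,\ \ \chi_0f_C\big)&&\text{for }\rho\geq2R .
\end{align*}

Consider first a point with $\rho\geq2R$ and $r\leq r_0/2$. Use normal coordinates on $Y$ and a local trivialization of $P$, and rescale lengths by $1/r$. On a ball of radius $\frac14$ we have, in $C^2$,
\[
g_0=g_e+O(r),\qquad f_0=\mathrm{const}+O(r),\qquad g_\eps-g_{\rm lin}=H+O(r\rho^{-\gamma}).
\]
Here $g_e+H$ is the model metric $g_C+b^2g_e$ with lengths rescaled by $1/\rho$, and $H$ and $f_C$ are $O(\rho^{-\gamma})$. Now $\mathcal R$ is a smooth function of $2$-jets. The difference $\mathcal R(g+H,f_0,f_C)-\mathcal R(g,f_0,0)$ vanishes when $(H,f_C)=0$, so its derivative with respect to $(g,f_0)$ is $O(\rho^{-\gamma})$. Therefore, in the rescaled units,
\[
\mathcal R(g_0+g_\eps-g_{\rm lin},f_0,f_C)-\mathcal R(g_0,f_0,0)=\Ric_q(g_e+H,f_C)+O(r\rho^{-\gamma})\geq(c-\Lambda r)\rho^{-\gamma}.
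\]
The constants do not depend on $\eps$ or $r_0$. We fix $r_0<c/\Lambda$. As $\mathcal R(g_0,f_0,0)>0$, we obtain $\mathcal R>0$ in this region.

Now let $\eps\to0$. On $\{r\geq r_0/2\}$ the triple converges in $C^2$ to $(g_0,f_0,0)$. On $\{\rho\leq2R\}$, with lengths rescaled by $1/\eps$, it converges in $C^2$ near each fibre to $(g_C+b^2g_e,\mathrm{const},f_C)$, uniformly over $Y$. Both limits have $\mathcal R>0$, and so $\mathcal R>0$ everywhere for small $\eps$.
\end{proof}

\section{Invariant Cores}\label{sec:cores}

This section is devoted to the following statement, in which no weights occur.

\begin{proposition}\label{prop:cores}
The following manifolds have invariant cores:
\begin{enumerate}[(a)]
\item $C=(S^a)^l$ with $\Gamma=\mathrm O(a)\wr\Sigma_l$ and $V=(\R^a)^l$, for $a\geq3$ and $l\geq2$;
\item $C=\SU(p)$ with the conjugation action of $\Gamma=\PU(p)$ and $V=\mathfrak{su}(p)$, for $p\geq3$.
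\end{enumerate}
\end{proposition}

We lift curvature from the orbit space by a Cheeger deformation \cite{Ch}, as in the work of Searle and Wilhelm \cite{SW}. The orbit space of $C^\circ$ can be realized as an unbounded convex polyhedron, but then its dihedral angles are not the ones that the action prescribes. We correct the angles in a thin layer along the boundary, and compensate for the resulting negative curvature by letting the size of the orbits vary.

\subsection{The Orbit Spaces}

Let $G$ be the identity component of $\Gamma$. We recall the classical description of the two actions. The orbit space $C/G$ is a simple polytope $D\subset\R^k$, with $o$ at the vertex $0$. In case (a) it is the cube $[0,\pi]^l$, and we call the coordinate functions \emph{roots}. In case (b) it is the alcove $\{0\leq\lambda\leq\pi\text{ for all }\lambda\}$, where $\lambda$ runs through the positive roots.

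The tangent bundle of the principal orbit splits into inequivalent non-trivial irreducible isotropy summands $\mathfrak m_\lambda$ of dimension $m_\lambda\geq2$. For $0\neq X\in\mathfrak m_\lambda$ we have $[X,\mathfrak m_\lambda]\neq0$. In particular, invariant symmetric $2$-tensors are block diagonal with respect to $\R^k\oplus\bigoplus\mathfrak m_\lambda$. We put $m:=\sum m_\lambda$, so that $d=k+m$, and we note that $k\geq2$ and $m\geq2k$.

On the principal part, the standard metric of $C$ has the form
\begin{equation}\label{eq:diag}
h+\sum_\lambda L_\lambda^2\,g_\lambda ,
\end{equation}
with $h=g_e$ and $L_\lambda=|\sin\lambda|$, where $\sum g_\lambda$ is induced by a suitably normalized bi-invariant metric on $G$. The reflections in the hyperplanes on which some $L_\lambda$ vanishes generate a group $W$ with fundamental domain $D$. Smooth $W$-invariant functions on $\R^k$ define smooth $G$-invariant functions on $C$, by the theorems of Chevalley and Schwarz \cite{Sch}.

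For any metric of the form \eqref{eq:diag}, the plane spanned by unit vectors $X\in\R^k$ and $X'\in\mathfrak m_\lambda$ has curvature $-\Hess L_\lambda(X,X)/L_\lambda$. Thus the Ricci tensor on $\R^k$ is
\begin{equation}\label{eq:hor}
\Ric(h)-\sum_\lambda m_\lambda\,\Hess L_\lambda/L_\lambda .
\end{equation}
The Hessian of an invariant function $\varphi$ has the eigenvalue $\langle d\varphi,dL_\lambda\rangle/L_\lambda$ on $\mathfrak m_\lambda$.

Using a radial cut-off function, we make the metric of $C$ flat near $o$. We then multiply it by a radial conformal factor that is $|x|^{-4}$ near $o$ and $1$ outside a small ball. This gives a smooth $\Gamma$-invariant metric on $C^\circ$ of the form \eqref{eq:diag}, whose end is Euclidean in the inverted coordinates. We denote its coefficients by $h_1$ and $L_\lambda$. Near the facets, $h_1$ extends to a smooth $W$-invariant metric. Each $L_\lambda$ is, near its zero set, the distance from a hyperplane times a smooth positive function.

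Let $s$ be the linear function that is $1$ at the vertices of $D$ adjacent to $0$. The facets of $D$ that do not contain $0$ lie in $\{s\geq1\}$. The projective map $x\mapsto x/(s(x)-\frac12)$ sends $D\cap\{s>\frac12\}$ onto an unbounded convex polyhedron $\Pi$. On $\Pi$ we have $s>1$, and outside a compact set $\Pi$ agrees with the cone spanned by $D$. We identify $D\setminus\{0\}$ with $\Pi$ by a ray-preserving diffeomorphism that is this projective map on $\{s\geq\frac34\}$ and the inversion $x/|x|^2$ near $0$. Then $h_1=g_e$ outside a compact subset of $\Pi$.

From now on $r$ is the Euclidean norm on $\Pi$. In case (a), all choices here and below are made symmetrically in the factors.

\subsection{Metrics on the Orbit Space}

For a metric $h$ and functions $w>0$ and $\varphi$ on $\Pi$, we put $\Delta'\varphi:=\Delta\varphi+m\langle d\log w,d\varphi\rangle$ and
\[
\mathcal B(h,w,\varphi):=\Ric(h)-m\frac{\Hess w}{w}-(d-2)(\Hess\varphi-d\varphi^2)-\big(\Delta'\varphi+(d-2)|d\varphi|^2\big)h .
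\]
This is the Ricci tensor of $e^{2\varphi}(h+w^2\sum g_\lambda)$ in the directions of $\Pi$.

\begin{lemma}\label{lem:base}
There are a smooth $\Gamma$-invariant metric $\hat g=h+\sum L_\lambda^2g_\lambda$ on $C^\circ$, functions $w>0$ and $\varphi$ on $\Pi$ that are smooth up to the boundary, and a number $R$, such that:
\begin{enumerate}[(i)]
\item For $r\geq R$ the function $w$ is constant and $\hat g=dr^2+\omega(r)^2g_S$. This metric has positive sectional curvature for $R\leq r<R+4$, and $\omega$ is constant for $r\geq R+4$. Moreover, $\varphi=0$ for $r\geq R+3$.
\item $\mathcal B(h,w,\varphi)>0$ for $r\leq R+2$.
\item Along every facet, the inward normal derivative of $\varphi$ is non-positive, and it is negative for $r\leq R+2$.
\end{enumerate}
The $C^2$-norm of $\varphi$ on $\{r\geq R\}$ can be made arbitrarily small without changing $\hat g$, $w$ and $R$. The coefficients $h$ and $L_\lambda$ behave near the facets as described above.
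\end{lemma}

\begin{proof}
\emph{Step 1: the function $w$.} Let $\ell_1,\dots,\ell_N\geq0$ be affine functions defining the facets of $\Pi$. For small $\delta>0$ put
\[
x_i:=\ell_i+\delta s,\qquad x_*:=\min_ix_i,\qquad \mathcal E:=\sum_i(dx_i/x_i)^2\geq c\,s^{-2}g_e .
\]
Until $\delta$ is fixed in Step 3, all constants are independent of it. Let $\mathcal S$ be the collection of non-empty index sets $\sigma$ whose facets have a common point in $\Pi$. The functions $\ell_i/s$ extend continuously to the compact polytope $D\cap\{s\geq\frac12\}$. Hence $\max_{i\in\sigma}x_i\geq cs$ for every non-empty $\sigma\notin\mathcal S$.

For a vertex $v$ of $D$, let $\sigma(v)$ be the set of the $k$ facets containing it. Define
\[
w_0:=\Big(\sum_v\prod_{i\in\sigma(v)}x_i^{-1}\Big)^{-1/k},\qquad w:=w_0^{3/4}\prod_ix_i^{1/(8N)} .
\]
The function $w_0$ is concave, being a multiple of a power mean, with negative exponent, of geometric means. So $w$ is a product of powers of concave functions with total exponent $\frac78$, and the Cauchy--Schwarz inequality gives
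\begin{equation}\label{eq:wconc}
-\Hess w/w\geq c\,\mathcal E .
\end{equation}
Further, $w_0^k=\prod_ix_i\big/\sum_v\prod_{i\notin\sigma(v)}x_i$. The denominator is at least $cs^{N-k}$, again by compactness. Therefore
\begin{equation}\label{eq:drift}
m\,d\log w=\nu\sum_i\frac{dx_i}{x_i}+O(1/s),\qquad\text{with }\nu\geq\frac{3m}{4k}\geq\frac32 .
\end{equation}

\emph{Step 2: constant metrics.} Let $h$ be a constant metric in the compact convex hull of the values of $h_1$. For $\sigma\in\mathcal S$, let $r_\sigma$ be the $h$-distance from the affine subspace $\{x_i=0,\ i\in\sigma\}$. It is comparable to $\max_{i\in\sigma}x_i$. For $i\in\sigma$ we have $\langle d\log r_\sigma,dx_i\rangle=x_i/r_\sigma^2$. By \eqref{eq:drift},
\[
\Delta'\log r_\sigma=\frac{(1+\nu)|\sigma|-2}{r_\sigma^2}+O\Big(\sum_{i\notin\sigma}\frac1{r_\sigma x_i}\Big)+O\Big(\frac1{sx_*}\Big),
\]
and the first numerator is at least $\frac12$. For $i\notin\sigma$ we have $r_\sigma x_i\geq c\,r_{\sigma\cup i}\,x_*$ if $\sigma\cup i\in\mathcal S$, and $r_\sigma x_i\geq c\,sx_*$ otherwise. Put
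\[
u:=\sum_{\sigma\in\mathcal S}b_{|\sigma|}\log(r_\sigma/s),\qquad b_1=1,\quad b_{j+1}=\Lambda_0b_j^2 .
\]
Each error term $\Lambda b_j/(r_{\sigma\cup i}\,x_*)$, where $j=|\sigma|$, is at most $b_{j+1}/(4k\,r_{\sigma\cup i}^2)+k\Lambda^2/(\Lambda_0x_*^2)$. We fix $\Lambda_0$ so large that the second summands are absorbed by the terms with $|\sigma|=1$. This gives
\begin{equation}\label{eq:u}
\Delta'u\geq c\,x_*^{-2}-\Lambda s^{-2},\qquad\Hess u\geq-\Lambda\mathcal E,\qquad|du|\leq\Lambda/x_* .
\end{equation}

On the facet $\{\ell_i=0\}$ we have $x_i=x_*=\delta s$. In $\langle du,dx_i\rangle$, a set $\sigma\ni i$ contributes $b_{|\sigma|}x_*/r_\sigma^2+O(1/s)$. A set $\sigma\not\ni i$ contributes at least $-\Lambda b_{|\sigma|}/r_{\sigma\cup i}$ if $\sigma\cup i\in\mathcal S$, and $O(1/s)$ otherwise. The same absorption, for $\Lambda_0$ large enough, yields
\begin{equation}\label{eq:wall}
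\langle du,d\ell_i\rangle\geq(c/\delta-\Lambda)/s\qquad\text{on }\{\ell_i=0\}.
\end{equation}
Finally, by \eqref{eq:wconc} and \eqref{eq:u} there is $\beta_0>0$ such that
\begin{equation}\label{eq:B}
\mathcal B(h,w,-\beta u)\geq c\,\mathcal E+c\beta\,x_*^{-2}h\qquad\text{for }0\leq\beta\leq\beta_0 .
\end{equation}

\emph{Step 3: correcting the angles.} Let $\chi$ be a cut-off function that is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Put
\[
h:=g_e+\chi\Big(\eta\sum_i\log x_i\Big)\,(h_1-g_e).
\]
Since $h_1-g_e$ has compact support, for small $\eta$ the metric $h$ differs from $g_e$ only where $x_*\leq\eta$. Hence $|\partial^jh|\leq\Lambda\eta\,x_*^{-j}$ for $j=1,2$. We define $u$ at each point by the formula of Step 2, using the value of $h$ at that point. The functions $\log r_\sigma$ depend smoothly on the metric, with scale-invariant bounds. So the left-hand sides of \eqref{eq:B} and \eqref{eq:wall} differ from their values for the frozen metric by $O(\eta x_*^{-2})$ and $O(\eta x_*^{-1})$.

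We fix $\eta$ so small that \eqref{eq:B} with $\beta=\beta_0$, and \eqref{eq:wall}, persist with smaller constants $c$. We then fix $\delta$ so small that $h=h_1$ near $\partial\Pi$ and the right-hand side of \eqref{eq:wall} is positive. Now $h+\sum L_\lambda^2g_\lambda$ is a smooth metric on $C^\circ$. The function $\varphi=-\beta_0u$ has $\mathcal B>0$ and negative inward normal derivatives on all of $\Pi$.

\emph{Step 4: the end.} Choose $R_0$ such that $\Pi$ is conical and the metric is Euclidean for $r\geq R_0$. As $\delta$ is fixed, we have $|\partial^ju|\leq\Lambda r^{-j}$ there. On a long interval $[R_0,R_1]$ we let $\beta$ decrease from $\beta_0$ to a value $\beta_1>0$, slowly as a function of $\log r$. By \eqref{eq:B} this keeps $\mathcal B>0$, and $R_1$ can be chosen independently of $\beta_1$.

Next we replace $w$ by $\Phi(w)$. Here $\Phi$ is concave, non-decreasing and eventually constant, and it is the identity on the values that $w$ takes for $r\leq2R_1$. Since $w\to\infty$, the function $\Phi(w)$ is constant for $r\geq R$, for some $R>2R_1$.

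For $r\geq R_1$ we replace the Euclidean metric by $dr^2+\omega(r)^2g_S$. We require that $\omega(r)=r$ for $r\leq R_1$, that $\omega'>0>\omega''$ on $(R_1,R+4)$, and that $\omega$ is constant afterwards. We take $\omega$ so close to $r$ on $[R_1,R+3]$ that $w$ remains strictly concave there. This defines $\hat g$.

We have $\mathcal B(h,\Phi(w),0)>0$ on $[R_1,R+3]$. For $r\leq2R_1$ this follows from the strict concavity of $w$. For $r\geq2R_1$ it follows from $\Ric(h)>0$ and $\Hess\Phi(w)\leq0$. So (ii) holds for all sufficiently small $\beta_1$. Finally, we cut $\varphi$ off by a radial function between $R+2$ and $R+3$. Radial functions have zero normal derivative along the unbounded facets, and so (iii) holds.
\end{proof}

\subsection{Lifting}

We now prove Proposition \ref{prop:cores}. Take the data of Lemma \ref{lem:base}. We regard $w$ and $\varphi$ as functions on $D$, constant near $0$, and extend them $W$-invariantly to $\R^k$. We convolve them with a radial kernel that is positive precisely on the open ball of radius $\eps$. This gives smooth invariant functions $w_\eps$ and $\varphi_\eps$ on $C^\circ$ with bounded gradients.

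Let $g_\eps$ be the quotient metric on $C^\circ=(C^\circ\times G)/G$, where $C^\circ\times G$ is the warped product with base $\hat g$ and warping function $\eps w_\eps$. Explicitly,
\[
g_\eps=h+\sum_\lambda F_\lambda^2\,g_\lambda,\qquad F_\lambda^{-2}=L_\lambda^{-2}+(\eps w_\eps)^{-2}.
\]
We claim that $e^{2\varphi_\eps}g_\eps$ is an invariant core for small $\eps$. The following estimates are made on the principal part of $\{r\leq R+4\}$, with constants independent of $\eps$.

\emph{The mollified functions.} The distributional Hessians of the extended functions consist of a bounded part and of measures on the reflection hyperplanes. These measures are multiples of the square of the conormal. Hence $\Hess w_\eps=O(1/\eps)$, and more precisely
\begin{equation}\label{eq:kink}
\Hess w_\eps\leq\Lambda+\frac\Lambda\eps\sum_{\lambda:\,L_\lambda\leq\Lambda\eps}dL_\lambda^2\qquad\text{on }\R^k .
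\end{equation}
For $\varphi$ these measures are non-positive by (iii), so that $\Hess\varphi_\eps\leq\Lambda$ on $\R^k$.

Let $H$ be a hyperplane on which $L_\lambda$ vanishes. Near $H$, the gradient of $L_\lambda$ is a positive multiple of the unit normal $\partial_H$, up to $O(L_\lambda)$. The derivatives $\partial_Hw_\eps$ and $\partial_H\varphi_\eps$ vanish on $H$ by symmetry. Integrating along the normal, we get
\begin{equation}\label{eq:semi}
|\langle dw_\eps,dL_\lambda\rangle|\leq\Lambda L_\lambda/\eps,\qquad\langle d\varphi_\eps,dL_\lambda\rangle\leq\Lambda L_\lambda .
\end{equation}

\emph{The metric $g_\eps$.} Put $\theta_\lambda:=F_\lambda^2/L_\lambda^2\in(0,1)$. Differentiation gives
\begin{align}
d\log F_\lambda&=\theta_\lambda\,d\log L_\lambda+(1-\theta_\lambda)\,d\log w_\eps,\label{eq:dF}\\
-\frac{\Hess F_\lambda}{F_\lambda}&=\frac{3\theta_\lambda^2}{(\eps w_\eps)^2}\,(dL_\lambda-L_\lambda\,d\log w_\eps)^2-\theta_\lambda\frac{\Hess L_\lambda}{L_\lambda}-(1-\theta_\lambda)\frac{\Hess w_\eps}{w_\eps}.\label{eq:HF}
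\end{align}
The tensor $\Hess L_\lambda/L_\lambda$ is bounded, since it is a curvature component of the smooth metric $\hat g$. Where $L_\lambda\leq\Lambda\eps$, the first term of \eqref{eq:HF} is at least $c\eps^{-2}dL_\lambda^2-\Lambda$, which dominates the singular term of \eqref{eq:kink}. By \eqref{eq:hor},
\begin{equation}\label{eq:horlow}
\Ric(g_\eps)\geq-\Lambda\qquad\text{on }\R^k .
\end{equation}

By \eqref{eq:semi}, the full $\hat g$-Hessian of $w_\eps$ is $O(1/\eps)$. So all sectional curvatures of the warped product are at least $-\Lambda/\eps$, and by O'Neill's formula the same holds for $g_\eps$. Let $X\in\mathfrak m_\lambda$ be a unit vector. The $G$-component of its horizontal lift has squared length $1-\theta_\lambda$. If $\theta_\lambda\leq\frac12$, then $[X,\mathfrak m_\lambda]\neq0$ shows that some plane in $\mathfrak m_\lambda$ containing $X$ has curvature at least $c\eps^{-2}$. If $\theta_\lambda\geq\frac12$, the plane spanned by $X$ and $\nabla L_\lambda$ has curvature at least $c\eps^{-2}$, by \eqref{eq:HF}. Therefore
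\begin{equation}\label{eq:vert}
\Ric(g_\eps)\geq c\,\eps^{-2}\qquad\text{on }\textstyle\bigoplus\mathfrak m_\lambda .
\end{equation}

\emph{The conformal change.} We have
\begin{equation}\label{eq:conf}
\Ric(e^{2\varphi_\eps}g_\eps)=\Ric(g_\eps)-(d-2)(\Hess\varphi_\eps-d\varphi_\eps^2)-\big(\Delta\varphi_\eps+(d-2)|d\varphi_\eps|^2\big)g_\eps .
\end{equation}
By \eqref{eq:semi} and \eqref{eq:dF}, the full $g_\eps$-Hessian of $\varphi_\eps$ is bounded above. So the conformal change lowers the Ricci tensor at most by a constant. Locally, this constant tends to zero with the $C^2$-norm of $\varphi$. In particular, \eqref{eq:vert} persists, and only the directions in $\R^k$ remain to be considered.

We show that on $\{r\leq R+1\}$ the tensor \eqref{eq:conf} has a uniform positive lower bound in these directions. It suffices to consider sequences $\eps_j\to0$ and $x_j\to x_\infty$ of the following two kinds.

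Suppose first that $\mathrm{dist}(x_j,\partial D)/\eps_j$ is bounded. We may assume that the nearest facet is always the same. Let $H$ be its hyperplane and $\lambda$ its root, so that $\theta_\lambda\geq c$. By the strict inequality in (iii), the derivative $\partial_H\varphi$ jumps by at most $-c$ across $H$ near $x_\infty$. Thus $\partial_H^2\varphi_\eps\leq\Lambda-c/\eps$ within distance $\eps/2$ of $H$. Integrating along the normal improves \eqref{eq:semi} at $x_j$ to
\[
\langle d\varphi_\eps,dL_\lambda\rangle\leq(\Lambda-c/\eps)L_\lambda .
\]
Hence $\Delta\varphi_\eps\leq\Lambda-c/\eps$. Together with \eqref{eq:horlow}, this shows that \eqref{eq:conf} tends to $+\infty$.

Suppose next that $\mathrm{dist}(x_j,\partial D)/\eps_j\to\infty$. Then all $\theta_\lambda$ tend to $0$, and the $2$-jets of $w_\eps$ and $\varphi_\eps$ at $x_j$ converge to those of $w$ and $\varphi$ at $x_\infty$. Dropping the first term of \eqref{eq:HF}, and using \eqref{eq:semi} and \eqref{eq:dF}, we get
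\[
\Ric(g_\eps)\geq\Ric(h)-m\,\Hess w/w-o(1),\qquad\Delta\varphi_\eps\leq\Delta'\varphi+o(1).
\]
So the lower limit of \eqref{eq:conf} is at least $\mathcal B(h,w,\varphi)$ at $x_\infty$, which is positive by (ii). This proves the uniform bound. By continuity it extends to the singular orbits.

On $\{r\geq R+1\}$ the function $w_\eps$ is constant, and $g_\eps$ is an ordinary Cheeger deformation of $\hat g$. It has positive sectional curvature for $r<R+4$. For $R+1\leq r\leq R+\frac72$, formulas \eqref{eq:hor} and \eqref{eq:HF} give $\Ric(g_\eps)\geq\Ric(h)\geq c$ on $\R^k$, with $c$ independent of $\eps$ and $\varphi$. So \eqref{eq:conf} is positive there, provided that $\varphi$ was chosen $C^2$-small on $\{r\geq R\}$. For $r\geq R+\frac72$ we have $\varphi_\eps=0$.

For $r\geq R+4$ the metric is a product whose cross-section is a Cheeger deformation of a round sphere. Undoing the deformation and rescaling connects the cross-section to $g_S$ through $\Gamma$-invariant metrics of positive curvature. After reparameterizing the end, all conditions of Definition \ref{def:core} hold; the length of the collar preceding the product part is arranged by rescaling the metric. This completes the proof of Proposition \ref{prop:cores}.\hfill$\square$

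\section{Framed Bundles}\label{sec:framed}

We turn to the topological side of the argument. Framings are always stable framings.

\subsection{Framings on Fibre Sums}

Let $V$ be an orthogonal representation of a compact Lie group $\Gamma$. By the Pontryagin--Thom construction, the group $\tilde\pi^s_n(B\Gamma^V)$ of the Thom space is the bordism group of \emph{$V$-manifolds}. A $V$-manifold is a closed manifold $Y$ of dimension $n-\dim V$, with a principal $\Gamma$-bundle $P$ and a stable trivialization of $TY\oplus(P\times_\Gamma V)$. For example, an immersion of $Y$ into a framed $n$-manifold with normal bundle $P\times_\Gamma V$ makes $Y$ a $V$-manifold.

Let $(C,o)$ be as in Section \ref{sec:sums}. A \emph{$V$-framing} of $C$ is an equivariant isomorphism $TC\oplus U\cong C\times(V\oplus U)$, for some representation $U$, that is the identity at $o$. It determines an equivariant stable map $[C]\colon S^V\to S^0$. For a $V$-manifold $Y$, it induces a framing of $E=P\times_\Gamma C$. The class $[E]\in\pi_n^s$ is the image of $[Y]$ under the stable map $B\Gamma^V\to S^0$ induced by $[C]$.

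Suppose that $Y$ is embedded in a framed manifold $M$. The framings of $M$ and $E$ agree along $Y$, and so, after a homotopy, on the two tubular neighbourhoods. Glue the tube in $M\times\{1\}\subset M\times[0,1]$ to the tube in $E\times\{0\}\subset E\times[0,1]$. The result is a framed bordism, which equips the fibre sum with a framing such that
\begin{equation}\label{eq:sum}
[M\#_YE]=[M]-[E].
\end{equation}

We need two examples.
\begin{enumerate}[(a)]
\item The isomorphism $TS^a\oplus\R\cong S^a\times(\R^a\oplus\R)$ gives an $(\R^a)^l$-framing of $(S^a)^l$, where $U=\R^l$ is the permutation representation. The map $[(S^a)^l]$ is the $l$-th smash power of $[S^a]$. The latter is $\mathrm O(a)$-equivariantly null-homotopic, because $S^a$ bounds the disc. Hence $[(S^a)^l]$ is $\mathrm O(a)\wr\Sigma_l$-equivariantly null-homotopic for all $l\geq1$.
\item The left-invariant trivialization of $T\SU(p)$ is equivariant under conjugation. So it is an $\mathfrak{su}(p)$-framing for $\Gamma=\PU(p)$.
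\end{enumerate}

\subsection{Removing Multiple Points}\label{sec:norman}

The following construction is a fibrewise version, for points of any multiplicity, of Norman's method of removing a double point by a connected sum with $S^2\times S^2$ \cite{No}.

\begin{proposition}\label{prop:embed}
Let $V$ be a representation of a compact Lie group $\Gamma$, of dimension $a\geq3$. Let $\zeta\in\tilde\pi^s_n(B\Gamma^V)$, and let $M$ be an admissible framed $n$-manifold. Then $M$ is framed bordant to an admissible framed manifold that contains an embedded $V$-manifold representing $\zeta$.
\end{proposition}

\begin{proof}
Represent $\zeta$ by a $V$-manifold $(Z,P)$. Since $n>\dim Z$, the stable trivialization comes from an actual one. By Hirsch's theorem \cite{Hir}, it is induced by an immersion of $Z$ into a disc in $M$ with normal bundle $P\times_\Gamma V$. We may assume that the immersion is self-transverse.

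Let $l\geq2$ be its maximal multiplicity. The $l$-fold points form a closed embedded submanifold $Y\subset M$, whose preimage $\tilde Y\subset Z$ is an $l$-fold cover of $Y$. There is a tubular neighbourhood of $Y$ with fibre $(\R^a)^l$ and structure group $\mathrm O(a)\wr\Sigma_l$, in which the branches of $Z$ are the subspaces where one of the $l$ coordinates vanishes.

Let $E\to Y$ be the associated bundle with fibre $(S^a)^l$. In each fibre, consider the $l$ submanifolds on which one coordinate equals the base point. They form a self-transverse immersion $Z_E\to E$, where $Z_E$ is a bundle over $\tilde Y$ with fibre $(S^a)^{l-1}$. Its normal bundle is pulled back from $\tilde Y$, and so the pullback of $P|_{\tilde Y}$ makes $Z_E$ a $V$-manifold. Near $Y$, the immersions $Z\to M$ and $Z_E\to E$ are isomorphic, together with these structures.

The fibre sum $M':=M\#_YE$ therefore receives a self-transverse immersion of the $V$-manifold $Z':=Z\#_{\tilde Y}Z_E$. In both summands all $l$-fold points lie on $Y$, which has been removed. So $Z'\to M'$ has multiplicity at most $l-1$.

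The bordism that proves \eqref{eq:sum} contains an immersed bordism of $V$-manifolds. Hence $[M']=[M]-[E]$ and $[Z']=[Z]-[Z_E]$. The classes $[E]$ and $[Z_E]$ are obtained by applying the maps $[(S^a)^l]$ and $[(S^a)^{l-1}]$ fibrewise over $Y$ and $\tilde Y$, and so they vanish by example (a). By Propositions \ref{prop:sum} and \ref{prop:cores} (a), $M'$ is admissible. We conclude by downward induction on $l$.
\end{proof}

\subsection{Brauer Relations and the Cokernel of $J$}

Fix a prime $p$. We use the following known results.

\begin{enumerate}[(A)]
\item (Adams, Quillen, Sullivan; see \cite{Ad} and \cite[Chapter V]{Ma}.) Localized at $p$, the space $Q_0S^0$ has a homotopy retract $\Cok$ on which the unit map $Q_0S^0\to B\mathrm U$ is null-homotopic. For $n\geq3$, the $p$-primary part of the kernel of $\alpha$ is contained in $\mathrm{im}\,J+\pi_n\Cok$.
\item (Barratt--Priddy--Quillen \cite{BP}.) There is a homology equivalence $B\Sigma_\infty\to Q_0S^0$.
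\item (Carlsson \cite{Ca}, Atiyah \cite{At}.) For a finite $p$-group $G$, the $p$-adic stable cohomotopy and $K$-theory of $BG$ in degree zero are $A(G)\otimes\Z_p$ and $R(G)\otimes\Z_p$, where $A(G)$ is the Burnside ring. The unit map induces the linearization $A(G)\to R(G)$.
\item (Tornehave \cite{To}, Bouc \cite[Corollary 6.16]{Bo}; see \cite[Section 5]{BD}.) The kernel of the linearization is spanned by elements obtained by inflation and induction from the following \emph{basic relations} on subquotients $S$ of $G$:
\begin{itemize}
\item $S=(\Z/p)^2$, with the relation $S/1-\sum_{|I|=p}S/I+p\,S/S$;
\item $S$ is the Heisenberg group of order $p^3$ for odd $p$, or a dihedral $2$-group of order at least $8$, with the relation $\vartheta=S/I-S/IZ-S/I'+S/I'Z$. Here $Z$ is the centre, and $I,I'$ are non-conjugate non-central subgroups of order $p$.
\end{itemize}
\end{enumerate}

The next proposition is in the spirit of the Kahn--Priddy theorem \cite{KP}. The Segal conjecture has been applied to $\Cok$ before, for example by Feshbach \cite{Fe}.

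\begin{proposition}\label{prop:cok}
For $n>0$, the subgroup $\pi_n\Cok$ is contained in the image of the homomorphism
\[
\tilde\pi^s_n\big(B\PU(p)^{\mathfrak{su}(p)}\big)\to\pi_n^s
\]
that sends $Y$ to the total space of the associated bundle with fibre $\SU(p)$.
\end{proposition}

\begin{proof}
Let $z\in\pi_n\Cok$. Let $e$ be the composite $Q_0S^0\to\Cok\to Q_0S^0$, localized at $p$. Since $e_*z=z$, the class $z$ lies in the image of the stable map $\Sigma^\infty Q_0S^0\to S^0_{(p)}$ adjoint to $e$. By (B) and compactness, it comes from $\pi_n^s(B\Sigma_j)$ for some $j$. By the transfer, it then comes from $\pi_n^s(BG)$, where $G$ is a Sylow $p$-subgroup of $\Sigma_j$. By (A) and (C), the stable map $BG_+\to(S^0)^\wedge_p$ in question is an element of $A(G)\otimes\Z_p$ with zero linearization.

Inflation and induction correspond to precomposition with projections and transfers. So, by (D), $z$ lies in the sum of the images of the maps $\pi_n^s(BS_+)\to\pi_n^s$ given by basic relations.

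Let $V=\mathfrak{su}(p)$, and consider the $\PU(p)$-equivariant stable map
\[
y\colon S^0\hookrightarrow S^V\xrightarrow{\ [\SU(p)]\ }S^0 .
\]
A homomorphism $\kappa\colon S\to\PU(p)$ pulls it back to an element $y_\kappa\in A(S)$. The corresponding map $BS_+\to S^0$ factors through $B\PU(p)^V$. It therefore suffices to write each basic relation as an integral combination of elements $y_\kappa$, and of such elements induced from subgroups.

An element of $A(S)$ is determined by its \emph{marks}, that is, by its degrees on the fixed sets of the subgroups $H\leq S$. If $V^H\neq0$, the inclusion $S^0\to S^{V^H}$ is null-homotopic, and the mark of $y_\kappa$ at $H$ is $0$. This is the case whenever $\kappa(H)$ lies in a torus, in particular when it is cyclic. If $V^H=0$, only scalar matrices are fixed by $H$. Then $\SU(p)^H$ is the centre. Its $p$ points all count positively, because the framing is an unstable isomorphism $T\SU(p)\cong V$. So the mark is $p$.

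\emph{The group $(\Z/p)^2$.} The basic relation has mark $p$ at $S$ and $0$ at all proper subgroups. It equals $y_\kappa$, where $\kappa$ sends the two generators to the cyclic shift of the basis of $\mathbb C^p$ and to $\mathrm{diag}(\xi^t)_{t\in\Z/p}$, with $\xi=e^{2\pi i/p}$.

\emph{The Heisenberg group.} The relation $\vartheta$ has mark $-p$ at $IZ$, mark $p$ at $I'Z$, and mark $0$ elsewhere. Realize $S$ in $\PU(p)$ as the group generated by the cyclic shift and the matrices $\mathrm{diag}(\xi^{\phi(t)})_t$, where $\phi$ is a polynomial of degree at most $2$ over $\Z/p$. The centre corresponds to the linear polynomials, and the diagonal matrices form a maximal subgroup $T$. Every other maximal subgroup $H$ contains the centre and an element that permutes its eigenlines cyclically, so that $V^H=0$. Hence the mark is $p$ at $S$ and at the maximal subgroups other than $T$, and it is $0$ elsewhere. The automorphisms of $S$ permute the maximal subgroups transitively. So there are embeddings $\kappa$ and $\kappa'$ for which $T=IZ$ and $T=I'Z$, respectively, and then $\vartheta=y_\kappa-y_{\kappa'}$.

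\emph{The dihedral groups.} The subgroups $IZ$ and $I'Z$ represent the two conjugacy classes of Klein four-groups. The relation $\vartheta$ has marks $-2$ and $2$ at these, and $0$ elsewhere. Let $\kappa$ embed $S$ into $\PU(2)=\mathrm{SO}(3)$, and let $\kappa'$ be the composite of $S\to S/Z$ with an embedding of $S/Z$. A subgroup of a dihedral group in $\mathrm{SO}(3)$ fixes a non-zero vector if and only if it is cyclic. So $y_\kappa-y_{\kappa'}$ has mark $2$ at the Klein four-groups and $0$ elsewhere. The element induced from $y_{\kappa|IZ}$ has mark $4$ at the conjugates of $IZ$ and $0$ elsewhere. Thus $\vartheta=y_\kappa-y_{\kappa'}-\mathrm{Ind}_{IZ}^S\,y_{\kappa|IZ}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

If $z$ has an admissible representative, then $\alpha(z)=0$ by Theorem \ref{th:rt}.

Suppose conversely that $\alpha(z)=0$. For $n=2$ this means $z=0$, and we take $S^2$. For $n\geq3$, statement (A) gives a finite sum
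\[
z=z_0+\sum_pz_p ,
\]
where $z_0$ lies in the image of $J$, and $z_p\in\pi_n\Cok$ at the prime $p$. The class $z_0$ is represented by a framing of $S^n$, which is admissible. So it suffices to show the following: if $M$ is an admissible framed manifold, then $[M]+z_p$ also has an admissible representative.

By Proposition \ref{prop:cok}, $-z_p$ is the image of a class $\zeta\in\tilde\pi^s_n(B\PU(p)^{\mathfrak{su}(p)})$. Since $\dim\mathfrak{su}(p)\geq3$, Proposition \ref{prop:embed} applies. We may thus assume that $M$ contains an embedded $\mathfrak{su}(p)$-manifold $Y$ representing $\zeta$. Let $E\to Y$ be the associated bundle with fibre $\SU(p)$. By \eqref{eq:sum},
\[
[M\#_YE]=[M]-[E]=[M]+z_p .
\]
For $p\geq3$, the manifold $M\#_YE$ is admissible by Propositions \ref{prop:sum} and \ref{prop:cores} (b). For $p=2$, the fibre $\SU(2)$ is the representation sphere of $\mathfrak{su}(2)$. Then $M\#_YE$ is diffeomorphic to $M$, and only the framing has changed. This proves the theorem.\hfill$\square$

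\medskip

It remains to prove Corollary \ref{co:transfer}. The space $\mathbb HP^\infty$ is the Thom space $B\mathrm{Sp}(1)^{\mathbb H}$. Apply Proposition \ref{prop:embed} to $S^n$ with its standard framing, and collapse the complement of a tubular neighbourhood of the embedded manifold. This represents any class in $\tilde\pi_n^s(\mathbb HP^\infty)$ by a map $M\to\mathbb HP^\infty$, where $M$ is admissible and framed null-bordant. Choose $(g,f)$ on $M$ with $\Ric_3>0$. Equip the induced principal $S^3$-bundle with a connection metric whose fibres are round of radius $\eps e^{-f/3}$; compare \cite{Lo}. As $\eps\to0$, the horizontal Ricci tensor converges to $\Ric_3(g,f)$, the vertical Ricci curvatures tend to infinity, and the mixed terms tend to zero. Hence the total space has positive Ricci curvature for small $\eps$.\hfill$\square$

\begin{thebibliography}{HNW}\small

\bibitem[Ad]{Ad} J.~F.~Adams, On the groups $J(X)$, IV, \emph{Topology} 5 (1966), 21--71.

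\bibitem[At]{At} M.~F.~Atiyah, Characters and cohomology of finite groups, \emph{Publ. Math. IH\'ES} 9 (1961), 23--64.

\bibitem[BD]{BD} A.~Bartel and T.~Dokchitser, Brauer relations in finite groups, \emph{J. Eur. Math. Soc.} 17 (2015); arXiv:1103.2047.

\bibitem[Bo]{Bo} S.~Bouc, The Dade group of a $p$-group, \emph{Invent. Math.} 164 (2006), 189--231.

\bibitem[BP]{BP} M.~Barratt and S.~Priddy, On the homology of non-connected monoids and their associated groups, \emph{Comment. Math. Helv.} 47 (1972), 1--14.

\bibitem[Bu]{Bu} B.~L.~Burdick, Ricci-positive metrics on connected sums of projective spaces, \emph{Differential Geom. Appl.} 62 (2019); arXiv:1705.05055.

\bibitem[Ca]{Ca} G.~Carlsson, Equivariant stable homotopy and Segal's Burnside ring conjecture, \emph{Ann. of Math.} 120 (1984), 189--224.

\bibitem[Ch]{Ch} J.~Cheeger, Some examples of manifolds of nonnegative curvature, \emph{J. Differential Geom.} 8 (1973), 623--628.

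\bibitem[CN]{CN} T.~H.~Colding and A.~Naber, Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications, \emph{Geom. Funct. Anal.} 23 (2013), 134--148.

\bibitem[Fe]{Fe} M.~Feshbach, Essential maps exist from $B\mathrm U$ to $\mathrm{Coker}\,J$, \emph{Proc. Amer. Math. Soc.} 97 (1986), 539--545.

\bibitem[GL]{GL} M.~Gromov and H.~B.~Lawson, The classification of simply connected manifolds of positive scalar curvature, \emph{Ann. of Math.} 111 (1980), 423--434.

\bibitem[HH]{HH} G.~H\"ohn and P.~H\"ohn, The kernel of the $\hat A$-genus in rational spin bordism is generated by Ricci-positive manifolds, arXiv:2606.19505.

\bibitem[Hi]{Hi} N.~Hitchin, Harmonic spinors, \emph{Adv. Math.} 14 (1974), 1--55.

\bibitem[Hir]{Hir} M.~W.~Hirsch, Immersions of manifolds, \emph{Trans. Amer. Math. Soc.} 93 (1959), 242--276.

\bibitem[HNW]{HNW} E.~Hupp, A.~Naber and K.-H.~Wang, Lower Ricci curvature and nonexistence of manifold structure, \emph{Geom. Topol.} 29 (2025).

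\bibitem[KP]{KP} D.~S.~Kahn and S.~B.~Priddy, The transfer and stable homotopy theory, \emph{Math. Proc. Cambridge Philos. Soc.} 83 (1978), 103--111.

\bibitem[Li]{Li} W.-Q.~Li, Positive Bakry--\'Emery Ricci curvature on homotopy spheres, arXiv:2608.24394.

\bibitem[Lo]{Lo} J.~Lott, Some geometric properties of the Bakry--\'Emery--Ricci tensor, \emph{Comment. Math. Helv.} 78 (2003), 865--883.

\bibitem[Ma]{Ma} J.~P.~May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F.~Quinn, N.~Ray and J.~Tornehave, Lecture Notes in Math. 577, Springer, 1977.

\bibitem[No]{No} R.~A.~Norman, Dehn's lemma for certain 4-manifolds, \emph{Invent. Math.} 7 (1969), 143--147.

\bibitem[RT]{RT} P.~Reiser and F.~Tripaldi, Surgery and positive Bakry--\'Emery Ricci curvature, arXiv:2410.18859.

\bibitem[Sch]{Sch} G.~W.~Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975), 63--68.

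\bibitem[St1]{St1} S.~Stolz, Simply connected manifolds of positive scalar curvature, \emph{Ann. of Math.} 136 (1992), 511--540.

\bibitem[St2]{St2} S.~Stolz, A conjecture concerning positive Ricci curvature and the Witten genus, \emph{Math. Ann.} 304 (1996), 785--800.

\bibitem[SW]{SW} C.~Searle and F.~Wilhelm, How to lift positive Ricci curvature, \emph{Geom. Topol.} 19 (2015), 1409--1475.

\bibitem[SY]{SY} J.-P.~Sha and D.~Yang, Positive Ricci curvature on the connected sums of $S^n\times S^m$, \emph{J. Differential Geom.} 33 (1991), 127--137.

\bibitem[To]{To} J.~Tornehave, Relations among permutation representations of $p$-groups, preprint, Aarhus, 1984.

\bibitem[Wa]{Wa} K.~Waldorf, Spin structures on loop spaces that characterize string manifolds, arXiv:1209.1731.

\bibitem[Wr]{Wr} D.~Wraith, Exotic spheres with positive Ricci curvature, \emph{J. Differential Geom.} 45 (1997), 638--649.

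\end{thebibliography}

\end{document}
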